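\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={425pt,650pt},centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ep}{\varepsilon}
\newcommand{\del}{\delta}
\newcommand{\Del}{\Delta}
\newcommand{\Om}{\Omega}
\newcommand{\sig}{\sigma}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[The rate of the $p$-harmonic approximation]
{The rate of the $p$-harmonic approximation:\\ the optimal exponent in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Infinity Laplacian; $p$-Laplacian; Rates of convergence; Nonlinear adjoint methods}
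\subjclass[2020]{35B40, 35D40, 35J92, 35J94}

\begin{abstract}
We study how fast $p$-harmonic functions approach the infinity harmonic function with the same boundary values as $p\to\infty$. For Lipschitz data, the known error bound is of order $p^{-1/4}$, and an example rules out any rate better than $p^{-1}$. We first prove, by the nonlinear adjoint method, that the error is $O(p^{-1}\sqrt{\log p})$ in every bounded planar domain and for all H\"older data. Hence, the optimal exponent in the plane is $1$. Next, we obtain the rate $p^{-1/2}$ for Lipschitz data in every dimension. Finally, we construct Lipschitz data, in every dimension $n\ge2$, for which the error is not $O(p^{-1})$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Om\subset\R^n$, $n\geq 2$, be a bounded domain, and fix $g\in C(\partial\Om)$. No regularity of $\partial\Om$ is required. For $n<p<\infty$, the Dirichlet problem for the \textit{$p$-Laplacian} is
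\begin{equation}\label{pp}
\Div(|Du_p|^{p-2}Du_p)=0 \quad\text{in } \Om, \qquad u_p=g \quad\text{on } \partial\Om, \tag{${\rm P}_p$}
\end{equation}
and the corresponding problem for the \textit{infinity Laplacian} is
\begin{equation}\label{pinf}
\Del_\infty u_\infty:=D^2u_\infty Du_\infty\cdot Du_\infty=0 \quad\text{in } \Om, \qquad u_\infty=g \quad\text{on } \partial\Om. \tag{${\rm P}_\infty$}
\end{equation}
Both unknowns belong to $C(\ol\Om)$. We understand \eqref{pp} in the weak sense and \eqref{pinf} in the viscosity sense. This paper is about the size of the error $\|u_p-u_\infty\|_{L^\infty(\Om)}$ for large $p$.

Aronsson \cite{Ar1} derived \eqref{pinf} from \eqref{pp} in his work on optimal Lipschitz extensions. Since then, the limit $p\to\infty$ has been a standard way to construct and to study infinity harmonic functions; see the survey \cite{ACJ}. These functions also describe the values of tug-of-war games \cite{PSSW} and the continuum limit of Lipschitz learning on graphs \cite{BCR}.

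Much has been learned about their regularity. They are differentiable everywhere \cite{ES1,ES2}. In the plane, they are of class $C^{1,\alpha}$ \cite{ESa}, and the length of the gradient has Sobolev regularity \cite{KZZ}. However, they need not be of class $C^2$, and their gradients may vanish. For these reasons, a formal expansion of $u_p$ in powers of $1/p$ does not give an error estimate.

We collect here the classical facts that we use. Because $p>n$, every boundary point is regular, and \eqref{pp} has a unique solution \cite{HKM}. It is also a viscosity solution \cite{JLM}. Problem \eqref{pinf} has a unique solution as well \cite{Je,ACJ}. Both equations satisfy the comparison principle on bounded open sets. They also satisfy the strong maximum principle: a solution is constant near any interior point of local maximum or minimum \cite{HKM,ACJ}. Lastly, $u_p\to u_\infty$ uniformly as $p\to\infty$ \cite{BDM,Je}. The classical proof of this convergence combines compactness with uniqueness, and it gives no rate.

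Our aim is to find the \textit{rate of convergence}. The closest earlier work, which contains the best general bounds that we know, is due to Bungert \cite{Bu}. For Lipschitz data, he proved that the error is $O(p^{-1/4})$, and that it is $O(p^{-1/2})$ if $|Du_\infty|$ is bounded away from zero. He also showed by an example that the rate cannot be better than $p^{-1}$. This is already visible in the punctured unit ball, where
\begin{equation}\label{radial}
u_p(x)=|x|^{\frac{p-n}{p-1}},\qquad u_\infty(x)=|x|.
\end{equation}
These results leave two questions open, even for $n=2$. What is the optimal exponent? Does the rate $p^{-1}$, suggested by \eqref{radial} and by the formal expansion, hold in general?

We answer the first question in the plane and the second in every dimension. For the first, we use the nonlinear adjoint method, as Gomes, Mitake, and Tran \cite{GMT} do for a different singular limit, the vanishing discount problem. They replace a quasi-convex Hamiltonian, $H$, by the convex function $e^{\lambda H}$. Then, they regularize the equation and control the solution pointwise by integrating against the solution of the adjoint of the linearized problem. The energy behind \eqref{pp} is $\int e^{pH(Du)}\,dx$ for the quasi-convex function $H=\log|\cdot|$, so a similar exponent appears here as the parameter of the limit. We differentiate with respect to it and estimate the derivative through the adjoint equation. In \cite{GMT}, convexity supplies the decisive inequality. Here, we need a further sign: in the plane, the drift of the linearized operator has non-negative divergence.

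The nonlinear adjoint method is due to Evans \cite{Ev}, and its static version to Tran \cite{Tr}. Evans and Smart \cite{ES2} applied it to the regularity of infinity harmonic functions. The sign of the Hessian determinant, which gives the sign of our drift, is also central in \cite{KZZ}. For convex Hamilton--Jacobi equations, estimates on adjoint densities give almost linear vanishing viscosity rates \cite{CD,CG}.

The main results are stated in the next section. In Section \ref{sec:plane}, we develop the adjoint estimates and prove the planar bound, Theorem \ref{thm:plane}. Then, in Section \ref{sec:higher}, we treat arbitrary dimensions and prove Theorem \ref{thm:higher}. Finally, Section \ref{sec:ex} contains the example that proves Theorem \ref{thm:ex}.

\section{Assumptions and main results}

We work under the following assumptions.
\begin{itemize}
\item[(A1)] $\Om\subset\R^n$, $n\ge 2$, is a bounded domain with diameter $d$.
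\item[(A2)] There is a continuous, concave, non-decreasing function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$ such that
\[
|g(x)-g(y)|\le\omega(|x-y|)\quad\text{for all } x,y\in\partial\Om.
\]
\end{itemize}
Every $g\in C(\partial\Om)$ satisfies (A2) for some $\omega$. We write $\osc(g)=\max g-\min g$.

\begin{thm}\label{thm:plane}
Let $n=2$, and assume {\rm(A1)} and {\rm(A2)}. There is an absolute constant, $C$, such that, for all $p\ge4$ and $0<r\le d$,
\begin{equation}\label{main}
\|u_p-u_\infty\|_{L^\infty(\Om)}\le \omega(r)+C\osc(g)\,\frac{\sqrt{\log(pd/r)}}{p}.
\end{equation}
In particular, if $\omega(t)=Lt^\alpha$ with $0<\alpha\le1$, then
\begin{equation}\label{holder}
\|u_p-u_\infty\|_{L^\infty(\Om)}\le \frac{CLd^\alpha}{\sqrt\alpha}\,\frac{\sqrt{\log p}}{p}.
\end{equation}
\end{thm}

By \eqref{radial}, the exponent $1$ in \eqref{holder} is optimal. Note that it does not depend on $\alpha$ or on the regularity of $\partial\Om$.

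In higher dimensions, we improve the exponent for Lipschitz data from $1/4$ to $1/2$, with no condition on $Du_\infty$.

\begin{thm}\label{thm:higher}
Assume {\rm(A1)} and {\rm(A2)}. Then, for all $p>n$,
\[
\|u_p-u_\infty\|_{L^\infty(\Om)}\le 49\,\omega\left(d\sqrt{\frac{n-1}{p-1}}\right).
\]
\end{thm}

Our last result shows that the rate $p^{-1}$ itself is false. Thus, the factor $\sqrt{\log p}$ in \eqref{holder} cannot be replaced by a constant, even one that depends on $\Om$ and $g$.

\begin{thm}\label{thm:ex}
For every $n\ge2$, there exist a bounded Lipschitz domain $\Om\subset\R^n$ and a Lipschitz function $g$ such that $u_\infty\in C^\infty(\Om)$, $1\le|Du_\infty|\le2$ in $\Om$, and
\[
\lim_{p\to\infty}p\,\|u_p-u_\infty\|_{L^\infty(\Om)}=\infty.
\]
\end{thm}

\begin{rem}
Two points are not settled here. In the plane, we do not identify the smallest unbounded factor that can replace $\sqrt{\log p}$. For $n\ge3$ and Lipschitz data, we only know that the optimal exponent lies in $[1/2,1]$.
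\end{rem}

\section{The planar case}\label{sec:plane}

In this section, $n=2$, and $C$ denotes an absolute constant that may change from line to line. Until the proof of Theorem \ref{thm:plane} at the end of the section, we assume that
\begin{equation}\label{smooth}
\begin{cases}
\Om \text{ is a smooth bounded domain with } |\Om|\le1,\\
g\in C^\infty(\ol\Om),\quad 0\le g\le1,\quad |Dg|\le K \ \text{ for some } K\ge1.
\end{cases}
\end{equation}

\subsection{A regularized problem and its adjoint}

For $\ep,\del>0$, we consider
\begin{equation}\label{reg}
\ep\Del u^{\ep,\del}+\frac{\Del_\infty u^{\ep,\del}}{|Du^{\ep,\del}|^2+\del^2}=0\quad\text{in }\Om,\qquad u^{\ep,\del}=g\quad\text{on }\partial\Om. \tag{${\rm R}_\ep^\del$}
\end{equation}
This quasilinear equation is uniformly elliptic, and its coefficients are smooth functions of the gradient alone. It has a unique solution in $C^\infty(\ol\Om)$; see \cite[Chapters 10--15]{GT}. By the maximum principle, $0\le u^{\ep,\del}\le1$. In the estimates below, we always take
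\[
0<\del^2\le\ep\le\tfrac12,
\]
and we write
\[
u=u^{\ep,\del},\qquad W=(|Du|^2+\del^2)^{1/2},\qquad p=2+\frac1\ep\ge4.
\]

Equation \eqref{reg} is equivalent to $\Div(W^{p-2}Du)=0$. Thus, $u$ minimizes the convex energy $\int_\Om(|Du|^2+\del^2)^{p/2}\,dx$ in $g+W^{1,p}_0(\Om)$. We compare $u$ with $g$ and use H\"older's inequality to get
\begin{equation}\label{W4}
\int_\Om W^4\,dx\le (K^2+\del^2)^2|\Om|\le 4K^4.
\end{equation}
For fixed $\ep$, the functions $u^{\ep,\del}$ are bounded in $W^{1,p}(\Om)$, which embeds compactly in $C(\ol\Om)$. By lower semicontinuity, each limit point as $\del\to0$ minimizes $\int_\Om|Du|^p\,dx$ in $g+W^{1,p}_0(\Om)$. Hence,
\begin{equation}\label{delta}
u^{\ep,\del}\to u_p\quad\text{uniformly as }\del\to0.
\end{equation}

The linearization of \eqref{reg} at $u$ is
\[
\cL\varphi=\operatorname{tr}(AD^2\varphi)+\left(\frac{2D^2uDu}{W^2}-\frac{2\Del_\infty u}{W^4}Du\right)\cdot D\varphi,
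\qquad A=\ep I_2+\frac{Du\otimes Du}{W^2}.
\]
Since
\[
\Div A=\frac{\Del u\,Du+D^2uDu}{W^2}-\frac{2\Del_\infty u}{W^4}Du,
\]
we can write it in divergence form:
\begin{equation}\label{divform}
\cL\varphi=\Div(AD\varphi)+b\cdot D\varphi,\qquad b=\frac{D^2uDu-\Del u\,Du}{W^2}.
\end{equation}
The following sign is the basis of our argument.

\begin{lem}\label{lem:sign}
We have
\[
\Div b=-\frac{2\del^2}{W^4}\det D^2u\ge0\quad\text{in }\Om.
\]
\end{lem}

\begin{proof}
When we differentiate $b$, the third derivatives of $u$ cancel, and we find
\[
\Div b=\frac{\operatorname{tr}S}{W^2}-\frac{2SDu\cdot Du}{W^4},\qquad\text{where } S=(D^2u)^2-\Del u\,D^2u.
\]
Because $n=2$, the Cayley--Hamilton theorem gives $S=-(\det D^2u)I_2$. This proves the identity. Next, \eqref{reg} states that $\operatorname{tr}(AD^2u)=0$, and $A$ is positive definite. Therefore, $D^2u$ is neither positive definite nor negative definite; that is, $\det D^2u\le0$.
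\end{proof}

Now, fix $f\in C_c^\infty(\Om)$ with $f\ge0$ and $\int_\Om f\,dx=1$. This function plays the role of a Dirac mass. The adjoint problem is
\begin{equation}\label{adj}
-\Div(AD\sig)+\Div(\sig b)=f\quad\text{in }\Om,\qquad\sig=0\quad\text{on }\partial\Om. \tag{${\rm AD}_\ep^\del$}
\end{equation}

\begin{prop}\label{prop:adj}
Problem \eqref{adj} has a unique solution, $\sig\in C^\infty(\ol\Om)$, and $\sig\ge0$. Moreover,
\begin{itemize}
\item[(i)] there is a probability measure, $\nu$, on $\partial\Om$ such that
\[
\int_\Om\sig\,\cL\varphi\,dx=\int_{\partial\Om}\varphi\,d\nu-\int_\Om f\varphi\,dx\quad\text{for all }\varphi\in C^2(\ol\Om);
\]
\item[(ii)] the map $\ep\mapsto u^{\ep,\del}\in C^2(\ol\Om)$ is continuously differentiable, and
\[
\int_\Om f\,\partial_\ep u\,dx=-\int_\Om Du\cdot D\sig\,dx.
\]
\end{itemize}
\end{prop}

\begin{proof}
The operator $\cL$ is uniformly elliptic, has smooth coefficients, and has no zeroth-order term. Thus, it satisfies the maximum principle, and its Dirichlet problem is uniquely solvable. The Fredholm alternative and elliptic regularity give a unique smooth solution of \eqref{adj}.

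Integration by parts yields the identity in (i) with $d\nu=-AD\sig\cdot\mathbf n\,dS$, where $\mathbf n$ is the outer normal. Given a non-negative $h\in C_c^\infty(\Om)$, we solve $-\cL\varphi=h$ with zero boundary values. Then, $\varphi\ge0$, and so $\int_\Om\sig h\,dx=\int_\Om f\varphi\,dx\ge0$. Hence, $\sig\ge0$. It follows that $D\sig=-|D\sig|\mathbf n$ on $\partial\Om$, and therefore $\nu\ge0$. The choice $\varphi=1$ shows that $\nu$ has mass one.

The differentiability in (ii) follows from the implicit function theorem in $C^{2,1/2}(\ol\Om)$ and from uniqueness for \eqref{reg}. The derivative satisfies $\cL(\partial_\ep u)=-\Del u$ and vanishes on $\partial\Om$. By (i), $\int_\Om f\,\partial_\ep u\,dx=\int_\Om\sig\Del u\,dx$. One more integration by parts gives (ii).
\end{proof}

\subsection{Key estimates}

In view of Proposition \ref{prop:adj}, we need to bound
\[
\mathcal I:=\int_\Om|Du\cdot D\sig|\,dx.
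\]
This quantity involves only the derivative of $\sig$ along $Du$, which is the direction in which $A$ does not degenerate as $\ep\to0$. We begin by testing \eqref{adj} with truncations of $\sig$, as in the theory of equations with measure data \cite{BG}.

\begin{lem}\label{lem:trunc}
For every $k>0$,
\begin{equation}\label{trunc}
\int_{\{\sig<k\}}\left(\frac{(Du\cdot D\sig)^2}{W^2}+\ep|D\sig|^2\right)dx\le k.
\end{equation}
Furthermore,
\begin{equation}\label{tail}
|\{\sig\ge k\}|\le C\min\{1,(\ep k)^{-4}\}\qquad\text{and}\qquad\int_\Om\sig\,dx\le\frac C\ep.
\end{equation}
\end{lem}

\begin{proof}
Let $T=\min\{\sig,k\}\in H^1_0(\Om)$. Because $\sig DT=TDT$ almost everywhere, Lemma \ref{lem:sign} gives
\[
\int_\Om T\Div(\sig b)\,dx=-\int_\Om T\,b\cdot DT\,dx=\frac12\int_\Om T^2\Div b\,dx\ge0.
\]
Thus, multiplying \eqref{adj} by $T$ and integrating, we obtain
\[
\int_{\{\sig<k\}}AD\sig\cdot D\sig\,dx\le\int_\Om fT\,dx\le k,
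\]
which is \eqref{trunc}.

Next, the planar Sobolev inequality $\|T\|_{L^8}\le C|\Om|^{1/8}\|DT\|_{L^2}$ and \eqref{trunc} imply that $k^8|\{\sig\ge k\}|\le C(k/\ep)^4$. Together with $|\Om|\le1$, this proves the first bound in \eqref{tail}. We integrate it over $k\in(0,\infty)$ to get the second.
\end{proof}

With the weight $W^2$, the mass of $\sig$ satisfies a much better bound.

\begin{lem}\label{lem:mass}
We have
\[
\int_\Om\sig W^2\,dx\le C+2\ep\mathcal I.
\]
\end{lem}

\begin{proof}
Set $\chi=\del^2/W^2\in(0,1]$. By \eqref{reg}, $\Del_\infty u/W^2=-\ep\Del u$. Hence,
\[
\cL u=\frac{2\del^2}{W^4}\Del_\infty u=-2\ep\chi\Del u,
\qquad
\Div(\chi Du)=\chi\Del u-\frac{2\del^2}{W^4}\Del_\infty u=(1+2\ep)\chi\Del u.
\]
We combine these identities, integrate by parts, and use $0\le u\le1$ to get
\[
\int_\Om\sig u\,\cL u\,dx=\frac{2\ep}{1+2\ep}\int_\Om\chi\left(\sig|Du|^2+u\,Du\cdot D\sig\right)dx\ge-2\ep\mathcal I.
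\]
Now, $\cL(u^2/2)=ADu\cdot Du+u\,\cL u$. Therefore, Proposition \ref{prop:adj}(i) with $\varphi=u^2/2$ gives
\[
\int_\Om\sig\,ADu\cdot Du\,dx\le\frac12+2\ep\mathcal I.
\]
Finally, $ADu\cdot Du\ge|Du|^4/W^2\ge W^2-2\del^2$, and $\del^2\int_\Om\sig\,dx\le C\del^2/\ep\le C$ by \eqref{tail}.
\end{proof}

\begin{prop}\label{prop:deriv}
Assume \eqref{smooth}, and let $\ell=\log(K/\ep)$. Then,
\[
\|\partial_\ep u^{\ep,\del}\|_{L^\infty(\Om)}\le C\big(\sqrt\ell+\ep\ell\big).
\]
\end{prop}

\begin{proof}
For $j\in\Z$, define
\[
E_j=\{2^j\le\sig<2^{j+1}\},\qquad a_j=\left(2^j\int_{E_j}W^2\,dx\right)^{1/2}.
\]
Since $\sig\geq 0$, its gradient vanishes at its interior zeros. By the Cauchy--Schwarz inequality and \eqref{trunc} with $k=2^{j+1}$,
\begin{equation}\label{dyadic}
\mathcal I\le\sum_{j\in\Z}\left(\int_{E_j}W^2\,dx\right)^{1/2}\left(\int_{E_j}\frac{(Du\cdot D\sig)^2}{W^2}\,dx\right)^{1/2}\le\sqrt2\sum_{j\in\Z}a_j.
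\end{equation}

We estimate the numbers $a_j$ in two ways. On the one hand, \eqref{W4} and \eqref{tail} give
\[
a_j^2\le2^j\left(\int_\Om W^4\,dx\right)^{1/2}|E_j|^{1/2}\le CK^2\,2^j\min\{1,(\ep2^j)^{-2}\}\le C\frac{K^2}{\ep^2}\,2^{-|j|}.
\]
Let $N$ be the smallest integer with $2^N\ge K^2/\ep^2$. Then, $\sum_{|j|>N}a_j\le C$. Moreover, $2N+1\le C\ell$, because $\ell\ge\log2$. On the other hand, $\sum_ja_j^2\le\int_\Om\sig W^2\,dx$. So, by Lemma \ref{lem:mass},
\[
\sum_{|j|\le N}a_j\le\sqrt{2N+1}\,(C+2\ep\mathcal I)^{1/2}.
\]
We insert both bounds in \eqref{dyadic} and apply Young's inequality:
\[
\mathcal I\le C\sqrt\ell+C\sqrt{\ep\ell\,\mathcal I}\le C\sqrt\ell+C\ep\ell+\tfrac12\mathcal I.
\]
As $\mathcal I$ is finite, we conclude that $\mathcal I\le C(\sqrt\ell+\ep\ell)$. By Proposition \ref{prop:adj}(ii), the same bound holds for $|\int_\Om f\,\partial_\ep u\,dx|$. It does not depend on $f$, and we finish the proof by letting $f$ concentrate at an arbitrary point of $\Om$.
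\end{proof}

\subsection{The rate of convergence}

It remains to integrate in $\ep$ and to remove the smoothness assumptions.

\begin{proof}[Proof of Theorem {\rm\ref{thm:plane}}]
We proceed in three steps.

\smallskip
\noindent{\bf Step 1.} We claim that, under \eqref{smooth},
\begin{equation}\label{step1}
\|u_p-u_\infty\|_{L^\infty(\Om)}\le C\,\frac{\sqrt{\log(Kp)}}{p}\quad\text{for all }p\ge4.
\end{equation}
Let $\ep=1/(p-2)$, $\ell=\log(K/\ep)$, and $q>p$. For $\del^2\le1/(q-2)$, we integrate the bound of Proposition \ref{prop:deriv} from $1/(q-2)$ to $\ep$. Then, we let $\del\to0$ and use \eqref{delta} to get
\[
\|u_p-u_q\|_{L^\infty(\Om)}\le C\int_0^\ep\left(\sqrt{\log(K/t)}+t\log(K/t)\right)dt.
\]
Because $\int_0^\ep\log(K/t)\,dt=\ep(\ell+1)$, the right-hand side is at most $C(\eta+\eta^2)$, where $\eta=\ep\sqrt{\ell+1}$. The left-hand side is at most $1$. Hence, it is at most $C\eta$. Since $\ep\le2/p$ and $\ell+1\le2\log(Kp)$, we obtain \eqref{step1} as $q\to\infty$.

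\smallskip
\noindent{\bf Step 2.} Next, let $\Om$ be any bounded domain with $|\Om|\le1$, and let $g:\R^2\to[0,1]$ be $K$-Lipschitz, with $K\geq 1$. We exhaust $\Om$ by smooth domains $\Om_k\Subset\Om$ and take mollifications $g_k$ that converge uniformly to $g$. Each pair $(\Om_k,g_k)$ satisfies \eqref{smooth}. For $q\in\{p,\infty\}$, let $u_{q,k}$ be the solution in $\Om_k$ with data $g_k$. By comparison,
\[
\|u_{q,k}-u_q\|_{L^\infty(\Om_k)}\le\max_{\partial\Om_k}|g_k-u_q|.
\]
The right-hand side tends to $0$, since $g-u_q$ is continuous on $\ol\Om$ and vanishes on $\partial\Om$. Thus, \eqref{step1} holds in this case too.

\smallskip
\noindent{\bf Step 3.} Finally, assume only (A1) and (A2). If $g$ is constant, there is nothing to prove. Otherwise, after scaling $x$ and making an affine change of the unknown, we may suppose that $d=1$, $\min g=0$, and $\max g=1$. Then, $|\Om|\le1$. For $0<r\le1$, set
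\[
g_r(x)=\min\left\{1,\ \min_{y\in\partial\Om}\left(g(y)+\frac{|x-y|}r\right)\right\},\qquad x\in\R^2.
\]
This function is $1/r$-Lipschitz, takes values in $[0,1]$, and satisfies $g-\omega(r)\le g_r\le g$ on $\partial\Om$. By comparison, replacing $g$ by $g_r$ lowers each of $u_p$ and $u_\infty$ by an amount between $0$ and $\omega(r)$. Therefore, Step 2 with $K=1/r$ gives \eqref{main}.

To deduce \eqref{holder}, we take $r=dp^{-1/\alpha}$ in \eqref{main} and note that $\osc(g)\le Ld^\alpha$.
\end{proof}

\begin{rem}
Formula \eqref{divform} holds in every dimension. For $n\ge3$, however, the matrix $S$ in the proof of Lemma \ref{lem:sign} need not be a multiple of the identity, and we lose the sign of $\Div b$. For this reason, we use a different argument in the next section.
\end{rem}

\section{Arbitrary dimensions}\label{sec:higher}

Here, we compare $u_p(x)$ with $u_\infty(y)$ for $|x-y|$ up to a radius that depends on $y$. A strictly convex radius produces a strict inequality that scales with the gradient, so no lower bound on the gradient is needed. Sup-convolutions over balls of variable radius go back to Caffarelli's work on free boundaries \cite{Ca}. Throughout the section, we set
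\[
\gamma=\frac{n-1}{p-1}\in(0,1),\qquad s=d\sqrt\gamma.
\]
We start with a boundary estimate. As in \cite{Bu}, the barriers are the fundamental solutions.

\begin{lem}\label{lem:bdry}
Assume {\rm(A1)} and {\rm(A2)}. If $z\in\partial\Om$, $x\in\ol\Om$, and $|x-z|\le24s$, then
\[
|u_q(x)-g(z)|\le49\,\omega(s)\quad\text{for } q\in\{p,\infty\}.
\]
\end{lem}

\begin{proof}
We have $(d/s)^\gamma=\gamma^{-\gamma/2}\le2$. Thus, for $0\le t\le d$, the concavity and monotonicity of $\omega$ give
\[
\omega(t)\le\omega(s)\left(1+t/s\right)\le\omega(s)\left(1+2(t/s)^{1-\gamma}\right).
\]
In $\Om$, the function $x\mapsto|x-z|^{1-\gamma}$ is $p$-harmonic and infinity superharmonic. By comparison,
\[
|u_q(x)-g(z)|\le\omega(s)\left(1+2(|x-z|/s)^{1-\gamma}\right)\quad\text{for all } x\in\ol\Om,
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:higher}}]
Let $r=6s$. If $r\ge d$, then $|u_p-u_\infty|\le\osc(g)\le\omega(d)\le6\omega(s)$. So, we assume that $r<d$, and also that $0\in\Om$. Define
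\[
M(t)=\max\{u_p(x)-u_\infty(y)\,:\,x,y\in\ol\Om,\ |x-y|\le t\}.
\]
This function is non-negative and non-decreasing. Since we can replace $g$ by $-g$, it suffices to prove that $M(r)\le49\,\omega(s)$. There are two cases.

\smallskip
\noindent{\bf Case (a): $M(2r)=M(r)$.} Choose $h$ with $|h|\le r$ such that the compact set
\[
Z=\{y\in\ol\Om\,:\,y+h\in\ol\Om,\ u_p(y+h)-u_\infty(y)=M(r)\}
\]
is non-empty, and let $y\in Z$ have maximal norm. Suppose that $y$ and $y+h$ both lie in $\Om$. Because $M(2r)=M(r)$, the function $u_p$ has a local maximum at $y+h$, and $u_\infty$ has a local minimum at $y$. By the strong maximum principle, $Z$ contains a neighborhood of $y$, which is impossible. Thus, one of the two points lies on $\partial\Om$, and Lemma \ref{lem:bdry} gives the claim.

\smallskip
\noindent{\bf Case (b): $M(2r)>M(r)$.} Set
\[
\rho(y)=3r+\frac{r|y|^2}{8d^2},\qquad\psi(x,y)=|x-y|-\rho(y),\qquad\Psi=e^{\lambda\psi}.
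\]
Let $(\bar x,\bar y)$ maximize $u_p(x)-u_\infty(y)-\Psi(x,y)$ over $\ol\Om\times\ol\Om$. The maximum is at least $M(2r)-e^{-\lambda r}$, which exceeds $M(r)\geq 0$ for large $\lambda$. In particular, $\Psi(\bar x,\bar y)\le\osc(g)$. Hence, we can fix $\lambda$ so large that
\[
u_p(\bar x)-u_\infty(\bar y)>M(r)\qquad\text{and}\qquad r<|\bar x-\bar y|\le4r=24s.
\]
If $\bar x$ or $\bar y$ lies on $\partial\Om$, Lemma \ref{lem:bdry} again gives the claim. We suppose that both points are interior and derive a contradiction.

Put
\[
\mu=\lambda\Psi(\bar x,\bar y)>0,\qquad\xi=\frac{\bar x-\bar y}{|\bar x-\bar y|},\qquad\zeta=\xi+D\rho(\bar y),\qquad a=|\zeta|^2.
\]
At $(\bar x,\bar y)$, we have $D_x\Psi=\mu\xi$ and $-D_y\Psi=\mu\zeta$. Since $|D\rho|\le r/(4d)\le1/4$, we also have $9/16\le a\le25/16$. Let $\xi_1,\dots,\xi_{n-1}$ be an orthonormal basis of the hyperplane orthogonal to $\xi$. The vectors $V_0=(a\xi,\zeta)$ and $V_i=(\xi_i,0)$ are orthogonal to $D\psi=(\xi,-\zeta)$. Thus, the quadratic forms of $D^2\Psi$ and $\mu D^2\psi$ agree on them, and
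\begin{align*}
D^2\Psi\,V_0\cdot V_0&\le\mu\left(\frac{|D\rho(\bar y)|^2}{|\bar x-\bar y|}-\frac{ra}{4d^2}\right)\le-\frac{5\mu r}{64d^2},\\
D^2\Psi\,V_i\cdot V_i&=\frac{\mu}{|\bar x-\bar y|}\le\frac\mu r\qquad\text{for } 1\le i\le n-1.
\end{align*}

By the theorem on sums \cite[Theorem 3.2]{CIL}, for each $\eta>0$ there are symmetric matrices, $X$ and $Y$, with $(\mu\xi,X)\in\ol J^{2,+}u_p(\bar x)$, $(\mu\zeta,Y)\in\ol J^{2,-}u_\infty(\bar y)$, and
\[
\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le D^2\Psi+\eta(D^2\Psi)^2.
\]
Both gradients are non-zero, so the two equations give
\[
(p-1)X\xi\cdot\xi+\sum_{i=1}^{n-1}X\xi_i\cdot\xi_i\ge0,\qquad Y\zeta\cdot\zeta\le0.
\]
We test the matrix inequality first with $V_1,\dots,V_{n-1}$ and then with $V_0$ to obtain
\[
-\frac{a^2\gamma\mu}r-O(\eta)\le a^2X\xi\cdot\xi\le-\frac{5\mu r}{64d^2}+O(\eta).
\]
Letting $\eta\to0$ and recalling that $r^2=36d^2\gamma$, we get $a^2\ge45/16$. This contradicts $a^2\le625/256$.
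\end{proof}

\section{An example: Failure of the rate $1/p$}\label{sec:ex}

In this final section, we prove Theorem \ref{thm:ex}. We use the known link between planar infinity harmonic functions and the heat equation in the hodograph variables; see \cite{Ar2,Br}. Our solution of the heat equation is a mixture of exponentials, of the kind used by Robbins and Siegmund \cite{RS} for boundary crossing problems. We choose weights with infinite entropy, and we show that the entropy bounds the first-order error from below.

\subsection{An infinity harmonic function}

Fix numbers $c_j>0$ such that
\begin{equation}\label{weights}
c_1=\frac12,\qquad\sum_{j=1}^\infty c_j=1,\qquad H_J:=\sum_{j=1}^Jc_j\log\frac1{c_j}\to\infty\quad\text{as }J\to\infty.
\end{equation}
For example, $c_j$ can be a constant multiple of $1/(j\log^2j)$ for $j\ge2$. Set
\begin{equation}\label{freq}
m_1=10,\qquad m_j=2m_{j-1}\log(15/c_j)\quad\text{for }j\ge2.
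\end{equation}
Note that $m_j\ge2m_{j-1}$. We identify $\R^2$ with $\mathbb C$. For $\theta\in\R$ and $\tau>0$, we define
\[
y_j=c_je^{m_j\theta-m_j^2\tau},\qquad U=\sum_{j=1}^\infty y_j,\qquad z=e^{i\theta-\tau}\sum_{j=1}^\infty\frac{m_j}{m_j+i}\,y_j.
\]
These series converge locally uniformly, together with all their derivatives. We have $U_\theta>0$ and $U_\tau+U_{\theta\theta}=0$. With $\xi=(\cos\theta,\sin\theta)$ and $\xi^\perp=(-\sin\theta,\cos\theta)$, termwise differentiation gives
\begin{equation}\label{dz}
z_\theta=e^{-\tau}U_\theta\,\xi,\qquad z_\tau=e^{-\tau}\left(U_\tau\,\xi+U_\theta\,\xi^\perp\right).
\end{equation}

We now restrict to $|\theta|\le1$ and $0<\tau\le1/100$. Write $m_j/(m_j+i)=e^{-i\beta_j}\cos\beta_j$, where $0<\beta_j=\arctan(1/m_j)<1/10$. Since $e^{-1/100}\cos(1/10)\cos(11/10)>2/5$, we get
\begin{equation}\label{rez}
\tfrac25U\le\operatorname{Re}z\le|z|\le U.
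\end{equation}
Let
\[
R=\left\{(\theta,\tau)\,:\,|\theta|<1,\ \ 0<\tau<\tfrac1{100},\ \ \tfrac1{100}<\operatorname{Re}z<6\right\}.
\]

\begin{lem}\label{lem:v}
The map $z$ is a diffeomorphism from $R$ onto a bounded Lipschitz domain, $\Om$. The function $v=U\circ z^{-1}$ is smooth and infinity harmonic in $\Om$, satisfies $Dv=e^\tau\xi$, and has a Lipschitz extension to $\ol\Om$. Moreover, with $\kappa=e^\tau/U_\theta$,
\begin{equation}\label{hess}
D^2v\,\xi=e^\tau\kappa\,\xi^\perp,\qquad\Del v=-\kappa^2U_\tau.
\end{equation}
\end{lem}

\begin{proof}
Fix $0<\tau\le1/100$. By \eqref{dz}, $\operatorname{Re}z$ has a positive derivative in $\theta\in[-1,1]$. We have $U(-1,\tau)\le e^{-10}$ and $U(1,\tau)\ge e^9/2$. Thus, by \eqref{rez}, for each $t\in[1/100,6]$ there is exactly one $\theta\in(-1,1)$ with $\operatorname{Re}z(\theta,\tau)=t$. Let $\Gamma(t,\tau)$ be the corresponding value of $\operatorname{Im}z$. From \eqref{dz} and \eqref{rez},
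\[
\Gamma_t=\tan\theta,\qquad\Gamma_\tau=\frac{e^{-\tau}U_\theta}{\cos\theta}>0,\qquad|\Gamma|\le15.
\]
Hence, as $\tau\downarrow0$, the functions $\Gamma(\cdot,\tau)$ decrease strictly to a Lipschitz function, $\Gamma_0$, on $[1/100,6]$. It follows that $z$ is a diffeomorphism from $R$ onto the bounded Lipschitz domain
\[
\Om=\left\{x\in\R^2\,:\,\tfrac1{100}<x_1<6,\ \ \Gamma_0(x_1)<x_2<\Gamma\left(x_1,\tfrac1{100}\right)\right\}.
\]

We now regard $\theta$ and $\tau$ as functions on $\Om$. Inverting \eqref{dz}, we find
\[
D\tau=\kappa\,\xi^\perp,\qquad D\theta=\kappa\,\xi-\kappa\frac{U_\tau}{U_\theta}\,\xi^\perp.
\]
Therefore,
\[
Dv=U_\theta D\theta+U_\tau D\tau=e^\tau\xi,\qquad D^2v=e^\tau\left(\xi\otimes D\tau+\xi^\perp\otimes D\theta\right).
\]
This gives \eqref{hess}, and hence $\Del_\infty v=0$. Finally, $Dv$ is bounded and $\Om$ is a Lipschitz domain, so $v$ is Lipschitz.
\end{proof}

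\subsection{Barriers and the lower bound}

The next lemma provides first-order corrections of $v$ of arbitrarily large size.

\begin{lem}\label{lem:w}
For every $B>0$, there exists $w\in C^\infty(R)$ such that $\{w\ge0\}$ is a compact subset of $R$, $\max w\ge B$, and
\begin{equation}\label{strict}
w_\tau+w_{\theta\theta}>U_\tau\quad\text{in }R.
\end{equation}
\end{lem}

\begin{proof}
For $J\in\N$, set
\[
F_J=\sum_{j=1}^Jy_j\log\frac1{y_j}.
\]
The part of $\partial R$ in $\{\tau>0\}$ consists of a top side, where $\tau=1/100$, a left side, where $\operatorname{Re}z=1/100$, and a right side, where $\operatorname{Re}z=6$. We first estimate $F_J$ on these sides.

\smallskip
\noindent{\bf Step 1.} On the top side, $y_j\le e^{m_j-m_j^2/100}$. On the left side, \eqref{rez} gives $y_1\le U\le1/40$. Thus, $10\theta\le1-\log20<-1$ there, and so $y_j\le e^{-m_j/10}$. Because $y\log(1/y)\le\sqrt y$ for $y>0$, there is a constant $C_0\ge2$, independent of $J$, such that $F_J\le C_0$ on both sides.

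\smallskip
\noindent{\bf Step 2.} On the right side, $6\le U\le15$. We claim that, at each point of this side, $y_j>ec_j$ for at most two indices $j$. Suppose that this inequality holds for three indices $k<j<l$. Then, $m_k\theta>1$ and $\theta>m_l\tau\ge2m_j\tau$. By \eqref{freq},
\[
m_j\theta-m_j^2\tau>\frac{m_j\theta}2>\frac{m_j}{2m_k}\geq\frac{m_j}{2m_{j-1}}=\log\frac{15}{c_j}.
\]
Hence, $y_j>15$, which contradicts $U\le15$.

Each of the exceptional indices contributes at most $1/e$ to $F_J$. For the remaining ones,
\[
y_j\log\frac1{y_j}=y_j\log\frac1{c_j}+y_j\log\frac{c_j}{y_j}\le ec_j\log\frac1{c_j}+c_j.
\]
Consequently, $F_J\le3H_J+2\le\frac12H_JU+C_0$ on the right side.

\smallskip
\noindent{\bf Step 3.} For $\tau_0>0$, define
\[
w=F_J-\frac12H_JU-C_0-\frac{\tau_0}\tau.
\]
By the first two steps, $w<0$ on the three sides. Since $F_J\le J/e$, we also have $w\to-\infty$ uniformly as $\tau\to0$. Therefore, $\{w\ge0\}$ is a compact subset of $R$.

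Next, the operator $\partial_\tau+\partial_{\theta\theta}$ annihilates $U$ and each $y_j$, and it maps $y_j\log(1/y_j)$ to $-m_j^2y_j$. Thus,
\[
w_\tau+w_{\theta\theta}=-\sum_{j=1}^Jm_j^2y_j+\frac{\tau_0}{\tau^2}>-\sum_{j=1}^\infty m_j^2y_j=U_\tau.
\]

Finally, as $\tau_0\to0$, we have $y_j(0,\tau_0)\to c_j$ and $U(0,\tau_0)\to1$. By \eqref{rez}, $(0,\tau_0)\in R$ for small $\tau_0$, and
\[
w(0,\tau_0)\to\tfrac12H_J-C_0-1.
\]
In view of \eqref{weights}, we get $\max w\ge B$ by choosing first $J$ large and then $\tau_0$ small.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:ex}}]
First, let $n=2$. We take $\Om$ and $v$ from Lemma \ref{lem:v} and set $g=v|_{\partial\Om}$. Then, $u_\infty=v$ and $1\le|Dv|\le e^{1/100}<2$.

Write $\mathcal N[\phi]=\Del_\infty\phi/|D\phi|^2$. Since $\mathcal N[v]=0$, the linearization of $\mathcal N$ at $v$ is
\[
\cL_0\varphi=D^2\varphi\,\xi\cdot\xi+\frac{2}{|Dv|}\,D^2v\,\xi\cdot D\varphi.
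\]
Differentiating $\mathcal N[v]=0$, we see that $\cL_0$ annihilates both components of $Dv$.

Fix $B>0$, and regard the function $w$ from Lemma \ref{lem:w} as a function on $\Om$. Because $(e^\tau,\theta)$ are the polar coordinates of $Dv$, we can write $w=\Phi(Dv)$ for a smooth function $\Phi$. The chain rule and \eqref{hess} give
\[
\cL_0w=D^2\Phi\,(D^2v\,\xi)\cdot(D^2v\,\xi)=\kappa^2e^{2\tau}D^2\Phi\,\xi^\perp\cdot\xi^\perp=\kappa^2(w_\tau+w_{\theta\theta}).
\]
Let $G=\{w>0\}\Subset\Om$ and $\ep=1/(p-2)$. Uniformly on $\ol G$, as $\ep\to0$,
\begin{align*}
\mathcal N[v+\ep w]+\ep\Del(v+\ep w)&=\ep(\cL_0w+\Del v)+O(\ep^2)\\
&=\ep\kappa^2(w_\tau+w_{\theta\theta}-U_\tau)+O(\ep^2).
\end{align*}
By \eqref{strict}, this expression is positive on $\ol G$ for all large $p$. For these $p$, the function $v+\ep w$ has a non-vanishing gradient and is a classical subsolution of the $p$-Laplace equation in $G$.

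Let $E_p=\|u_p-v\|_{L^\infty(\Om)}$. On $\partial G$, we have $v+\ep w=v\le u_p+E_p$. By comparison,
\[
v+\ep w\le u_p+E_p\le v+2E_p\quad\text{in }G.
\]
Hence, $2E_p\ge\ep B$ for all large $p$, and so $\liminf_{p\to\infty}pE_p\ge B/2$. As $B$ is arbitrary, the theorem holds for $n=2$.

For $n\ge3$, write $x=(x',x'')\in\R^2\times\R^{n-2}$. We use the domain $\Om\times\{|x''|<1\}$, the solution $v(x')$, and the correction
\[
\tilde w(x)=w(x')-2(\max w)|x''|^2.
\]
The set $\{\tilde w\ge0\}$ is a compact subset of this domain, and $\max\tilde w\ge B$. Moreover, $\cL_0\tilde w=\cL_0w$, because $\xi$ and $D^2v\,\xi$ have no components in the $x''$ directions. Thus, the preceding argument applies with $\tilde w$ in place of $w$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar1} G. Aronsson, \emph{Extension of functions satisfying Lipschitz conditions}, Ark. Mat. 6 (1967), 551--561.

\bibitem{Ar2} G. Aronsson, \emph{On the partial differential equation $u_x^2u_{xx}+2u_xu_yu_{xy}+u_y^2u_{yy}=0$}, Ark. Mat. 7 (1968), 395--425.

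\bibitem{ACJ} G. Aronsson, M. G. Crandall, P. Juutinen, \emph{A tour of the theory of absolutely minimizing functions}, Bull. Amer. Math. Soc. 41 (2004), 439--505.

\bibitem{BDM} T. Bhattacharya, E. DiBenedetto, J. Manfredi, \emph{Limits as $p\to\infty$ of $\Delta_pu_p=f$ and related extremal problems}, Rend. Sem. Mat. Univ. Politec. Torino, special issue (1989), 15--68.

\bibitem{BG} L. Boccardo, T. Gallou\"et, \emph{Non-linear elliptic and parabolic equations involving measure data}, J. Funct. Anal. 87 (1989), 149--169.

\bibitem{Br} K. K. Brustad, \emph{The infinity-potential in the square}, arXiv:2210.03447.

\bibitem{Bu} L. Bungert, \emph{The convergence rate of $p$-harmonic to infinity-harmonic functions}, Comm. Partial Differential Equations 48 (2023); arXiv:2302.08462.

\bibitem{BCR} L. Bungert, J. Calder, T. Roith, \emph{Uniform convergence rates for Lipschitz learning on graphs}, IMA J. Numer. Anal. 43 (2023), 2445--2495.

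\bibitem{Ca} L. A. Caffarelli, \emph{A Harnack inequality approach to the regularity of free boundaries. Part I}, Rev. Mat. Iberoamericana 3 (1987), 139--162.

\bibitem{CD} L.-P. Chaintron, S. Daudin, \emph{Optimal rate of convergence in the vanishing viscosity for quadratic Hamilton--Jacobi equations}, preprint, 2025.

\bibitem{CG} M. Cirant, A. Goffi, \emph{Convergence rates for the vanishing viscosity approximation of Hamilton--Jacobi equations: the convex case}, preprint, 2025.

\bibitem{CIL} M. G. Crandall, H. Ishii, P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem{Ev} L. C. Evans, \emph{Adjoint and compensated compactness methods for Hamilton--Jacobi PDE}, Arch. Ration. Mech. Anal. 197 (2010), 1053--1088.

\bibitem{ESa} L. C. Evans, O. Savin, \emph{$C^{1,\alpha}$ regularity for infinity harmonic functions in two dimensions}, Calc. Var. Partial Differential Equations 32 (2008), 325--347.

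\bibitem{ES1} L. C. Evans, C. K. Smart, \emph{Everywhere differentiability of infinity harmonic functions}, Calc. Var. Partial Differential Equations 42 (2011), 289--299.

\bibitem{ES2} L. C. Evans, C. K. Smart, \emph{Adjoint methods for the infinity Laplacian partial differential equation}, Arch. Ration. Mech. Anal. 201 (2011), 87--113.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{GMT} D. A. Gomes, H. Mitake, H. V. Tran, \emph{The selection problem for discounted Hamilton--Jacobi equations: some non-convex cases}, J. Math. Soc. Japan 70 (2018), 345--364; arXiv:1605.07532.

\bibitem{HKM} J. Heinonen, T. Kilpel\"ainen, O. Martio, \emph{Nonlinear Potential Theory of Degenerate Elliptic Equations}, Oxford University Press, 1993.

\bibitem{Je} R. Jensen, \emph{Uniqueness of Lipschitz extensions: minimizing the sup norm of the gradient}, Arch. Ration. Mech. Anal. 123 (1993), 51--74.

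\bibitem{JLM} P. Juutinen, P. Lindqvist, J. Manfredi, \emph{On the equivalence of viscosity solutions and weak solutions for a quasi-linear equation}, SIAM J. Math. Anal. 33 (2001), 699--717.

\bibitem{KZZ} H. Koch, Y. R.-Y. Zhang, Y. Zhou, \emph{An asymptotic sharp Sobolev regularity for planar infinity harmonic functions}, J. Math. Pures Appl. 132 (2019), 457--482.

\bibitem{PSSW} Y. Peres, O. Schramm, S. Sheffield, D. B. Wilson, \emph{Tug-of-war and the infinity Laplacian}, J. Amer. Math. Soc. 22 (2009), 167--210.

\bibitem{RS} H. Robbins, D. Siegmund, \emph{Boundary crossing probabilities for the Wiener process and sample sums}, Ann. Math. Statist. 41 (1970), 1410--1429.

\bibitem{Tr} H. V. Tran, \emph{Adjoint methods for static Hamilton--Jacobi equations}, Calc. Var. Partial Differential Equations 41 (2011), 301--319.

\end{thebibliography}

\end{document}
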